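# Goldstone Modes and Stability of Bosonic Quantum Hall Crystals

Claude

*Autonomous unpublished manuscript*

**A strip-shaped Bose-Einstein condensate in a synthetic magnetic field breaks up into a long-lived row of droplets [1]. The theory of this crystallization has centred on its linear onset, which is known analytically only in the lowest Landau level (LLL) and in the hydrodynamic limit [1–3]. Here, we determine the low-energy excitations of the crystal itself within Gross-Pitaevskii theory. At arbitrary Landau level mixing, we derive an exact long-wavelength law that governs both the initial instability and the crystal's magneto-phonon. We construct stationary chains of widely spaced droplets and solve their two Goldstone branches across the Brillouin zone. The magneto-phonon of these chains does not propagate but grows. The second branch switches between sound and instability whenever the chemical potential crosses a Landau level. In the LLL, we prove that the Bogoliubov threshold is the exact nonlinear threshold for crystallization. Beyond it a crystal exists at every period. It is protected for all times against perturbations of the same period, yet unstable at every nonzero Bloch wavevector.**

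A gas rotating at its trap frequency behaves like charged particles in a uniform magnetic field with no confinement. Sinha and Shlyapnikov obtained the Bogoliubov spectrum of a strip-shaped condensate in the LLL [2], and vortex-row ground states are known when a channel potential is present [2,4]. Mukherjee *et al.* observed the crystallization of the unconfined strip and computed its growth rate numerically between the LLL and hydrodynamic limits [1]. They proposed the magneto-phonon of the droplet array as a possible propagating mode generated by interactions alone.

Several related problems have been solved. The hydrodynamic limit coincides with the instability of coupled density fronts in rotating shallow water [3], whose breakup into eddies has been simulated [5]. In the LLL, a single Gaussian droplet maximizes the interaction energy in the plane and is therefore stable [6,7]. Germain, Schwinte and Thomann studied the LLL equation on a cylinder, including the linear stability of infinite vortex lattices [8]. Yang and Cooper described the dilute quantum gas through few-body clusters with Gaussian interactions, and noted that fragments coalesce in mean-field simulations [9]. To our knowledge, neither the spectrum of the unconfined droplet chain nor a closed formula for the long-wavelength growth rate at intermediate density has been given.

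Here, we obtain both. We set $\hbar=m=\omega_c=1$, so that the magnetic length is $\ell_B=1$, and absorb the coupling $g$ into $|\psi|^2$. In the Landau gauge,

$$
i\partial_t\psi=(h-\mu+|\psi|^2)\psi,\qquad h=\tfrac12(\pi_x^2+\pi_y^2), \tag{1}
$$

with $\pi_x=-i\partial_x$ and $\pi_y=-i\partial_y-x$. A stationary crystal of period $L$ along $y$ has atom number $N$ and grand potential

$$
\Phi(\mu,L)=\int\left[\psi^*(h-\mu)\psi+\tfrac12|\psi|^4\right]
$$

per cell. Its line density is $\lambda=N/L$ and its line pressure is $P=-\Phi_L$, where subscripts $L$ and $\mu$ denote derivatives.

Our first result is that the uniform strip at every density, and every regular crystal (see Methods), has a Goldstone branch

$$
\omega^2=-\frac{P}{\kappa}\,k^4+O(k^6). \tag{2}
$$

Here $\kappa=d\lambda/d\mu$ is the compressibility along the path $dP=\lambda\,d\mu$. For a crystal this means

$$
\frac1\kappa=\frac{L\,\Phi_{LL}}{\Delta},\qquad \Delta=\Phi_{LL}N_\mu+(N_L-\lambda)^2 . \tag{3}
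$$

The $k^2$ term is absent because a phase gradient can be undone by a sideways displacement, as for the Tkachenko mode of a vortex lattice [10]. Rotational invariance then fixes the next order: the stiffness against bending is minus the pressure. A line under compression with $\kappa>0$ must therefore buckle.

For the uniform strip, $P=\frac g2\int n_{\rm 2D}^2\,dx$ and $\kappa$ are both positive. It is thus unstable at every density, with growth rate

$$
\Gamma(k)=\frac{k^2\ell_B^2}{\hbar}\sqrt{P\,\frac{d\mu}{d\lambda}}+O(k^4) \tag{4}
$$

in physical units. The coefficient can be obtained from static density profiles. Inserting the limiting equations of state gives $\Gamma=gn\,k^2\ell_B^2/2\hbar$ in the LLL, with $n$ the peak density, and $\Gamma=\omega_ck^2R_{\rm TF}^2/\sqrt{15}$ for a Thomas-Fermi strip of radius $R_{\rm TF}$. Both agree with the known limiting spectra [1–3].

Our second result concerns the droplet chain. For each $\mu>\frac12$ there is a circular droplet with positive profile $Q(r)$. Its tail is $Q\simeq AW(r)$, where

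$$
W(r)=e^{-r^2/4}\,U\!\left(\tfrac12-\mu,1,\tfrac{r^2}{2}\right)
$$

and $U$ is Tricomi's function. Two distant droplets with gauge-invariant phase difference $\varphi$ interact through $D(r)+J(r)\cos\varphi$, where

$$
\begin{aligned}
D(r)&=2\int Q^2(\mathbf r')\,Q^2(\mathbf r'-\mathbf r)\,d^2r'\simeq2\pi A^4\left(\frac{r^2}{8}\right)^{4\mu-2}e^{-r^2/4},\\
J(r)&=-\frac{4\pi A^2}{\Gamma_{\rm E}(\frac12-\mu)}\,W(r),
\end{aligned} \tag{5}
$$

and $\Gamma_{\rm E}$ is Euler's gamma function.

For every $\mu$ outside a countable set and all sufficiently large $L$, Eq. (1) has exact stationary chains with $\psi(x,y+L)=s\,\psi(x,y)$, for both $s=\pm1$. Each has exactly two low-frequency branches. With $V=D+sJ$, they are

$$
\omega_{\rm ph}^2\simeq\frac{16\,V'(L)V''(L)}{LN^2}\sin^4\frac{kL}{2},\qquad
\omega_J^2\simeq-\frac{4sJ(L)}{N_\mu}\sin^2\frac{kL}{2}, \tag{6}
$$

where $N$ and $N_\mu>0$ refer to one droplet. The relative errors vanish faster than any power of $1/L$.

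Since $V'<0<V''$, the magneto-phonon frequency $\omega_{\rm ph}$ is imaginary across the zone. The Josephson branch $\omega_J$ moves atoms between droplets, and its character is set by the gamma function in Eq. (5). If $\nu$ Landau levels lie below $\mu$, it propagates when $s=(-1)^\nu$ and is unstable otherwise. Each Landau level crossing is therefore a $0$–$\pi$ transition of the junctions between droplets.

Our third result removes the restriction to large $L$ when the dynamics is projected onto the LLL. The inequality

$$
\int_{\rm cell}|\psi|^4\le\frac{N^2}{\sqrt{2\pi}\,L} \tag{7}
$$

holds for all $L$-periodic LLL states if and only if

$$
L\le L_c=\frac{2\pi}{k_c}\approx4.73,\qquad k_c=\sqrt{2\ln(1+\sqrt2)} .
$$

In this range only single Landau gauge orbitals give equality. The value $k_c$ is precisely the edge of the Bogoliubov instability band [1,2]. For $L\le L_c$, including the marginal case, small $L$-periodic perturbations of the strip stay small forever.

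For every $L>L_c$, the energy at fixed $N$ is instead maximized by crystals whose density has least period $L$. An $L$-periodic state that starts close to this set of crystals stays close to it for all times. This protection fails for longer periods: each such crystal has a purely imaginary Bogoliubov frequency at every $k$ with $0<|k|\le\pi/L$.

The instability can nevertheless be slow. For the LLL chain with $s=1$, Eq. (6) gives the maximal rates

$$
\Gamma_J\simeq2\sqrt2\,\tilde\mu\,e^{-L^2/8},\qquad
\Gamma_{\rm ph}\simeq4\sqrt{2(L^2-2)}\;\tilde\mu\,e^{-L^2/4}, \tag{8}
$$

with $\tilde\mu=N/4\pi$. The fastest mode of the strip selects $L=6.40$, for which $\tilde\mu=0.90\,gn$. The leading-order rates are then $\Gamma_J\approx0.015\,gn/\hbar$ and $\Gamma_{\rm ph}\approx0.001\,gn/\hbar$, against a formation rate of $0.21\,gn/\hbar$ [1]. The stationary chain thus decays about fourteen times more slowly than the strip, and mainly by exchange of atoms. This separation of scales is consistent with the persistence seen in experiment.

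These results also show how to obtain a propagating magneto-phonon. A weak channel potential $v(x)$ with $\int v''Q^2\,d^2r=5|V'|/L$, which is exponentially small in $L^2$, makes $\omega_{\rm ph}$ real. Both branches then propagate if $s=(-1)^\nu$. A further direction is to extend Eq. (6) to chains of internally excited droplets.

## Methods

*Regular crystals.* Let $(\sigma\psi)(x,y)=\psi^*(-x,y)$. We call a nonuniform stationary state regular if it meets four conditions:

- It obeys $\sigma\psi=\psi$ and $\psi(x,y+L)=\pm\psi(x,y)$, and $\mu$ is not a Landau level.
- It belongs to a smooth family of such states, parametrized by $(\mu,L)$, that decay exponentially in $x$ together with their derivatives.
- Its only static zero modes of the same periodicity are the global phase and translation along $y$.
- $\Delta\neq0$.

These conditions are assumed only when Eq. (2) is applied to a crystal. Equations (4)–(8) do not rely on them.

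*Asymptotics.* Equation (6) refers to $L\to\infty$ with $\mu$ and $kL\in(0,2\pi)$ fixed. It describes all eigenfrequencies in a disc $|\omega|<\omega_0$ independent of $L$. The values at $L=6.40$ evaluate the leading terms, and we have not bounded the error at that spacing.

*Scope.* All statements concern mean-field theory and stationary crystals. The arrays in Ref. [1] form at fixed energy and carry internal motion, so the comparison with them is qualitative.

---

# Supplementary Information

## BOGOLIUBOV ANALYSIS AT LONG WAVELENGTHS

### Reduction to the zero modes

Let $\sigma\psi=\psi$ and write $\delta\psi=a+ib$, with $a$ and $b$ invariant under $\sigma$. Then $\dot a=K_-b$ and $\dot b=-K_+a$, where

$$
K_\pm=h-\mu+2|\psi|^2\pm\psi^2R
$$

and $R$ reflects $x$. These operators are self-adjoint, and the Hessian of $\Phi$ is $2\langle a,K_+a\rangle+2\langle b,K_-b\rangle$. Inner products are taken over one cell, and are real between $\sigma$-invariant functions. We write $\langle O\rangle=\langle\psi,O\psi\rangle$.

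On Bloch waves, $K_\pm(k)=K_\pm+k\pi_y+k^2/2$. The eigenfrequencies are the $\omega$ for which

$$
\mathcal M=\begin{pmatrix}K_+(k)&-i\omega\\ i\omega&K_-(k)\end{pmatrix}
$$

has a kernel. Let the columns of $Z$ be exact or approximate zero modes. Suppose that $\mathcal M$, projected onto their orthogonal complement, has an inverse $\mathcal R$. Eliminating the complement gives the exact condition

$$
\det\mathcal D=0,\qquad \mathcal D=Z^\dagger(\mathcal M-\mathcal M\mathcal R\mathcal M)Z . \tag{S1}
$$

Equivalently, $\mathcal D$ is the value of the quadratic form of $\mathcal M$ after it is made stationary on the complement.

Conjugation by ${\rm diag}(1,-1)$ reverses $\omega$, and conjugation by $\sigma$ reverses both $k$ and $\omega$. Hence $\det\mathcal D$ and the diagonal entries of $\mathcal D$ are even in $\omega$ and in $k$, and real for real arguments.

For a regular crystal we take the columns $(\partial_y\psi,0)$ and $(0,\psi)$. The potential terms decay in $x$ and $\mu$ lies between Landau levels, so zero is an isolated eigenvalue. Thus $\mathcal D$ is analytic near $k=\omega=0$.

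### Bending stiffness

The guiding centre operators $\hat X=-i\partial_y$ and $\hat Y=y+i\partial_x$ generate magnetic translations. Rotations are generated by

$$
\Lambda=\tfrac12(\hat X^2+\hat Y^2)-h=\tfrac12y^2-y\pi_x+B,\qquad B=\tfrac12x^2+x\pi_y .
$$

These are symmetries of Eq. (1), and $\hat Y$ and $\Lambda$ commute with $\sigma$. The differential expression $K_-$ therefore annihilates $\psi$, $\hat Y\psi$ and $\Lambda\psi$.

Define $v=\psi+kv_1+k^2v_2$, with $v_1=-\partial_x\psi$ and $v_2=-B\psi$. This function has the periodicity of $\psi$, and

$$
e^{iky}v=\psi+ik\hat Y\psi-k^2\Lambda\psi+O(k^3).
$$

The first three orders of $K_-(k)v$ must then vanish, leaving

$$
K_-(k)v=k^3(\pi_yv_2+\tfrac12v_1)+\tfrac12k^4v_2 .
$$

Up to a normalization $1+O(k)$, $v$ differs from the stationary vector by $O(k^3)$. It therefore gives $\mathcal D_{22}(k,0)$ with error $O(k^6)$. Evenness removes the $k^3$ term, and the coefficient of $k^4$ is

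$$
C=-\tfrac12\langle B\rangle+\tfrac12\langle\pi_x^2\rangle+{\rm Re}\langle\partial_x\psi,\pi_yB\psi\rangle .
$$

The last term equals $-\frac12\langle[\partial_x,\pi_yB]\rangle=\frac12\langle B-\pi_y^2\rangle$, so $C=\frac12\langle\pi_x^2-\pi_y^2\rangle$.

Now stretch $y$ by a factor $t$ and compress $x$ by the same factor. This preserves area and changes $h$ into $\frac12(t^2\pi_x^2+t^{-2}\pi_y^2)$. Stationarity of $\Phi$ gives $L\Phi_L=\langle\pi_x^2-\pi_y^2\rangle$, and hence

$$
C=-\tfrac12PL . \tag{S2}
$$

### Uniform strip

For the strip we use functions of $x$ alone and integrate per unit length. Its profile $\psi$ is positive and even, so $h-\mu+\psi^2\ge0$ with kernel $\psi$. Since

$$
K_\pm=(h-\mu+\psi^2)+\psi^2(1\pm R),
$$

$K_+$ is strictly positive and $K_-$ has only the kernel $\psi$. Both have discrete spectrum for every $\mu>\frac12$.

Differentiating the stationary equation gives $K_+\partial_\mu\psi=\psi$, so $\kappa=2\langle\psi,K_+^{-1}\psi\rangle>0$. The virial theorem gives $P=\langle x^2-\pi_x^2\rangle=\frac12\int\psi^4dx$. With the single column $(0,\psi)$,

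$$
2\mathcal D=-Pk^4-\kappa\omega^2+O(k^6,k^2\omega^2,\omega^4).
$$

The implicit function theorem in $\omega^2$ yields Eq. (4).

### Crystal

The function $\psi_t(x,y)=\psi_{L/t}(x,y/t)$ has the fixed period $L$ and solves the stationary equation with $\pi_y$ replaced by $t\hat X-x$. Its grand potential is $t\,\Phi(L/t)$ and its atom number is $tN(L/t)$. Differentiating at $t=1$, with $w=\partial_t\psi_t$,

$$
\begin{gathered}
K_+w=-\pi_y\hat X\psi,\qquad 2\langle w,\psi\rangle=N-LN_L,\\
L^2\Phi_{LL}=\|\hat X\psi\|^2+2\langle\pi_y\hat X\psi,w\rangle .
\end{gathered}
$$

The first identity shows that the translation mode continues to $\partial_y\psi+ikw+O(k^2)$. The last then gives $\mathcal D_{11}(k,0)=\frac12L^2\Phi_{LL}k^2+O(k^4)$.

To leading order, the off-diagonal entry is $-i\omega\langle\partial_y\psi+ikw,\psi+kv_1\rangle$. The products $\langle\partial_y\psi,\psi\rangle$ and $\langle\partial_y\psi,i\partial_x\psi\rangle$ vanish, being real by $\sigma$-invariance and imaginary by partial integration. With $\beta=2\langle\partial_y\psi,K_-^{-1}\partial_y\psi\rangle$, we obtain

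$$
\begin{aligned}
2\mathcal D_{11}&=L^2\Phi_{LL}k^2-\beta\omega^2+O(k^4,k^2\omega^2,\omega^4),\\
2\mathcal D_{22}&=-PLk^4-N_\mu\omega^2+O(k^6,k^2\omega^2,\omega^4),\\
2\mathcal D_{12}&=\omega\left[(LN_L-N)k+O(k^2,\omega^2)\right].
\end{aligned}
$$

Setting $\omega^2=k^4\zeta$ gives

$$
k^{-6}\det2\mathcal D=-L^2\left(PL\Phi_{LL}+\Delta\zeta\right)+O(k^2).
$$

Its simple root proves Eqs. (2) and (3). If $\beta N_\mu\ne0$, setting $\omega^2=k^2\zeta$ gives the second branch, $\omega^2=L^2\Delta\,k^2/(\beta N_\mu)+O(k^4)$.

## DROPLET CHAINS AT ARBITRARY DENSITY

We use a Lyapunov-Schmidt reduction [11] to the positions and phases of the droplets, in the spirit of soliton perturbation theory [12]. Put $\delta=e^{-L^2/8}$ and $\epsilon=e^{-L^2/6}$. The symbol $\tilde O$ allows an extra fixed power of the large distance, while $L^{-\infty}$ denotes a factor smaller than every power.

### The single droplet

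In the symmetric gauge, $Q$ is the usual trapped ground state,

$$
(h_0-\mu+Q^2)Q=0,\qquad h_0=-\tfrac12\nabla^2+\tfrac18r^2 .
$$

On radial functions, $h_0-\mu+Q^2\ge0$ has only the kernel $Q$, and $h_0-\mu+3Q^2>0$. Hence $Q$ is analytic in $\mu$ and $N_\mu>0$.

In the sector of angular momenta $\pm m$, with $m\ge1$, the Hessian is an analytic self-adjoint family with discrete spectrum. Each eigenvalue therefore vanishes either identically or on a discrete set of $\mu$. As $\mu\downarrow\frac12$, only one eigenvalue per sector tends to zero. To first order it is proportional to $(\mu-\frac12)(2^{1-m}-1)$. Only the translation mode, $m=1$, can thus vanish identically.

We exclude the countably many other zeros, together with the Landau levels. The kernel of the Hessian then consists of the phase mode and the two translations.

### Interaction of two droplets

Let $\alpha=\frac12-\mu$. The radial equation $(h_0-\mu)f=0$ is Kummer's equation in $r^2/2$. It has the decaying solution $W\simeq(r^2/2)^{-\alpha}e^{-r^2/4}$, and a regular solution $M=\tilde O(e^{r^2/4})$ with $M(0)=1$. Since $U(\alpha,1,z)\simeq-\ln z/\Gamma_{\rm E}(\alpha)$ at small $z$, the Green function of $h-\mu$ is

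$$
\mathcal G=\Gamma_{\rm E}(\alpha)W/2\pi .
$$

The potential $Q^2$ has Gaussian decay, so asymptotic integration of the radial equation gives $Q/W\to A>0$.

Introduce the magnetic convolution

$$
(f\star g)(\mathbf r)=\int f(\mathbf r-\mathbf r')\,g(\mathbf r')\,e^{i\mathbf r\wedge\mathbf r'/2}\,d^2r',
$$

which is associative, and commutative on radial functions. For radial $g=\tilde O(e^{-br^2})$ with $b>\frac14$, variation of constants gives

$$
\mathcal G\star g=\mathcal G(r)\!\int_{r'<r}\!gM+M(r)\!\int_{r'>r}\!g\,\mathcal G
=\hat g\,\mathcal G(r)+\tilde O(e^{-br^2}), \tag{S3}
$$

where $\hat g=\int gM\,d^2r$. The estimate may be differentiated for the smooth $g$ used here.

Set $F=Q^3$. From $Q=-\mathcal G\star F$ we find $\hat F=-2\pi A/\Gamma_{\rm E}(\alpha)$. Also, $M\star F$ is a regular radial solution of the homogeneous equation, so it equals $\hat FM$. It follows that $\widehat{F\star F}=\hat F^2$. All these integrals converge absolutely, because the ordinary convolution of $F$ with itself is $\tilde O(e^{-3r^2/8})$. Applying Eq. (S3) to $F\star F$,

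$$
I\equiv Q\star F=-\hat F^2\mathcal G+\tilde O(e^{-3r^2/8})=\tfrac12J+\tilde O(e^{-3r^2/8}). \tag{S4}
$$

In the Landau gauge, a droplet at $\mathbf R_j=(X_j,Y_j)$ is

$$
Q_j=e^{i\theta_j}e^{i(x+X_j)(y-Y_j)/2}\,Q(|\mathbf r-\mathbf R_j|).
$$

Then $\langle|Q_1|^2Q_1,Q_2\rangle=Ie^{i\varphi}$, with

$$
\varphi=\theta_2-\theta_1-\tfrac12(X_1+X_2)(Y_2-Y_1).
$$

In $\Phi(Q_1+Q_2)$, the quadratic cross term is $-2I\cos\varphi$. The quartic cross terms are

$$
4I\cos\varphi+D+{\rm Re}\int Q_1^{*2}Q_2^2 .
$$

Write $Q=e^{-r^2/4}u$. By Eq. (S3), $u\simeq A(r^2/2)^{-\alpha}$, and its derivatives are bounded by lower powers of $r$. If $\boldsymbol\rho$ is measured from the midpoint, then

$$
|Q_1Q_2|^2=e^{-r^2/4-\rho^2}u_1^2u_2^2 .
$$

Integrating gives the asymptotic form of $D$ in Eq. (5). The integral of $Q_1^{*2}Q_2^2$ has the additional phase $e^{\pm ir\rho_\perp}$. Repeated partial integration makes it $O(r^{-\infty}e^{-r^2/4})$, together with its derivatives. To this accuracy the pair interaction is $D+J\cos\varphi$. For $\mu>\frac12$, $D$ dominates $J$ at large $r$, so $V'<0<V''$.

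### Existence of the chain

Let $\Psi=\sum_jQ_j$, with $\mathbf R_j=(0,jL)$ and $e^{i\theta_j}=s^j$. Its residual in Eq. (1) consists of products such as $Q_j^2Q_{j+1}^*$. Because $2r_j^2+r_{j+1}^2\ge\frac23L^2$, where $r_j=|\mathbf r-\mathbf R_j|$, the residual has norm $\tilde O(\epsilon)$ per cell.

Let $z_{j\theta}$, $z_{jX}$ and $z_{jY}$ be the derivatives of $Q_j$ with respect to its parameters. We take their Bloch sums as the columns of $Z$. The same overlap estimate gives $\mathcal MZ=\tilde O(\epsilon)$ at $\omega=0$.

On the complement of $Z$, $K_\pm$ has an inverse bounded uniformly in $L$. Suppose otherwise. There would be functions $f_L\perp Z$ with $\|hf_L\|=1$ and $K_\pm f_L\to0$. Any local weak limit is a zero mode of one droplet that is orthogonal to all its zero modes, and so vanishes. Local compactness and the decay of $Q$ then make the potential terms in $K_\pm f_L$ tend to zero. Thus $(h-\mu)f_L\to0$, which is impossible when $\mu$ is not a Landau level.

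Now restrict to fields with the periodicity of $\Psi$ that are invariant under both $\sigma$ and $\psi\mapsto\psi^*(x,-y)$. Each column of $Z$ is odd under one of these maps, so the linearized equation is uniformly invertible in this class. The norm $\|hf\|$ controls $\sup|f|$. The contraction principle therefore gives an exact solution $\psi=\Psi+\eta$ with $\eta=\tilde O(\epsilon)$ in both norms. The preceding bounds on $K_\pm$ persist when $\Psi$ is replaced by $\psi$.

### The reduced Hessian

The correction $\eta$ may be much larger than the interaction $\tilde O(\delta^2)$, but it cancels at first order:

$$
\Phi''(\psi)[z_{ia},z_{jb}]=\partial_{ia}\partial_{jb}\,\Phi\Big(\sum_lQ_l\Big)+\tilde O(\epsilon^2), \tag{S5}
$$

where $a,b\in\{\theta,X,Y\}$.

For $i\ne j$, the derivative on the right is $\Phi''(\Psi)[z_{ia},z_{jb}]$. The difference is bounded by a multiple of $\int|\eta|(|\Psi|+|\eta|)|z_{ia}z_{jb}|$. This is $\tilde O(\epsilon^2)$, even after summing over $j$.

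For $i=j$, drop the site index and let $z_{ab}=\partial_a\partial_bQ_j$. The following equalities hold up to $\tilde O(\epsilon^2)$:

$$
\begin{aligned}
\big(\Phi''(\psi)-\Phi''(\Psi)\big)[z_a,z_b]&=\Phi'''(Q_j)[\eta,z_a,z_b]\\
&=-\Phi''(Q_j)[\eta,z_{ab}]\\
&=\Phi'(\Psi)[z_{ab}] .
\end{aligned}
$$

The first is a Taylor expansion. The second follows by differentiating $\Phi'(Q_j)=0$ twice. The third follows by testing $\Phi'(\Psi+\eta)=0$ against $z_{ab}$. Each exchange of $\Psi$ for $Q_j$ costs an overlap $\tilde O(\epsilon)$ times $\sup|\eta|$. The chain rule now gives Eq. (S5).

On the right of Eq. (S5), three-droplet terms and more distant pairs are $\tilde O(\delta^4)$. Expanding the nearest-neighbour interaction gives the Hermitian form

$$
\mathcal H=V''S^2|Y|^2+\frac{V'}{L}S^2|X|^2-sJ\left|iS\theta-LX\cos\tfrac{kL}2\right|^2, \tag{S6}
$$

with $S=2\sin(kL/2)$ and error $O(L^{-\infty}\delta^2)$.

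### The two Goldstone branches

For one droplet, the columns of $Z$ are $(0,Q_0)$, $(0,\hat YQ_0)$ and $(-i\hat XQ_0,0)$. The commutator $[\hat X,\hat Y]=-i$ gives $\langle-i\hat XQ_0,\hat YQ_0\rangle=N/2$. We also have $\langle\hat XQ_0,Q_0\rangle=0$ and $K_+\partial_\mu Q_0=Q_0$. In the chain, these relations acquire errors $\tilde O(\delta)$.

Expanding Eq. (S1) in a fixed small disc $|\omega|\le\omega_0$, in the order $(\theta,X,Y)$,

$$
2\mathcal D=\mathcal H+\begin{pmatrix}-N_\mu\omega^2&0&0\\0&0&iN\omega\\0&-iN\omega&0\end{pmatrix}+\mathcal E .
$$

The term $Z^\dagger\mathcal{MRM}Z$ is $\tilde O(\epsilon^2)$ at $\omega=0$, and the $\theta\theta$ entry is even in $\omega$. Hence

$$
\begin{aligned}
\mathcal E&=O(L^{-\infty}\delta^2)+\tilde O(\delta|\omega|)+O(|\omega|^2),\\
\mathcal E_{\theta\theta}&=O(L^{-\infty}\delta^2)+\tilde O(\delta|\omega|^2)+O(|\omega|^4).
\end{aligned}
$$

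Let $\omega_{\rm ph}^2$ and $\omega_J^2$ denote the right-hand sides of Eq. (6). The determinant then takes three forms:

$$
\det2\mathcal D=
\begin{cases}
N^2N_\mu\omega^4+O(\omega_0^5)+o(1), & |\omega|=\omega_0,\\
N^2N_\mu\omega^2(\omega^2-\omega_J^2)+O(L^{-\infty}\delta^4), & \omega=\tilde O(\delta),\\
sJS^2N^2(\omega^2-\omega_{\rm ph}^2)+O(L^{-\infty}\delta^6), & \omega=\tilde O(\delta^2).
\end{cases}
$$

By Rouché's theorem, the first line gives exactly two roots $\omega^2$ in the disc. Each of $|J|$, $|V'|$ and $V''$ is bounded below by $\delta^2$ times a power of $L$. The other two lines therefore place one root at each of $\omega_J^2$ and $\omega_{\rm ph}^2$, with relative error $O(L^{-\infty})$. Both are real, since nonreal roots come in conjugate pairs. This proves Eq. (6). The sign of $\Gamma_{\rm E}(\frac12-\mu)$ is $(-1)^\nu$, which gives the rule for propagation.

As a check, inserting $\Phi=\Phi_{\rm droplet}(\mu)+V(L)$ into Eqs. (2) and (3) gives $\omega^2\simeq V'V''L^3k^4/N^2$. This is the small-$k$ form of $\omega_{\rm ph}^2$.

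### Weak channel and LLL chains

Add a potential $v(x)$ of fixed smooth, even and bounded shape, with amplitude $\tilde O(\delta^2)$. It preserves both reflection symmetries and all the error bounds above. Its only effect on Eq. (S6) is a term $c_v|X|^2$, with $c_v=\int v''Q^2\,d^2r$. Thus

$$
\omega_{\rm ph}^2\simeq\frac{V''S^2}{N^2}\left(c_v+\frac{V'S^2}{L}\right),
$$

which is positive for $c_v=5|V'|/L$.

The construction also applies to the projected equation $i\partial_t\psi=\Pi(|\psi|^2\psi)-\tilde\mu\psi$, where $\Pi$ projects onto the LLL. Here $Q=Ae^{-r^2/4}$ and $\Pi Q^3=\tilde\mu Q$, with $\tilde\mu=N/4\pi$. The internal eigenvalues $\tilde\mu(2^{1-m}-1)$, $m\geq2$, never vanish. Gaussian integration gives $D=J=2\tilde\mu Ne^{-r^2/4}$. For $s=1$, Eq. (6) becomes Eq. (8).

## CRYSTALS IN THE LOWEST LANDAU LEVEL

### Energy maxima and nonlinear stability

Expand $\psi$ in normalized orbitals of momentum $jG$, where $G=2\pi/L$, with amplitudes $c_j$. Then $\int|\psi|^4=H/(\sqrt{2\pi}L)$, with

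$$
H=\sum_{j,m,l}q^{m^2+l^2}\,c_j^*\,c_{j+m}\,c_{j+l}\,c_{j+m+l}^*,\qquad q=e^{-G^2/2}. \tag{S7}
$$

The condition $L\le L_c$ is equivalent to $q\le\sqrt2-1$. With $\vartheta=\sum_lq^{l^2}$, Hölder's inequality gives $H\le\vartheta^2N\max_j|c_j|^2$.

Let $H_*\ge1$ be the supremum of $H$ at $N=1$, and take a maximizing sequence. Shift each member so that its largest amplitude is at $j=0$. By the last bound, a subsequence converges pointwise to a limit with atom number $t>0$. The remainder tends to zero pointwise, so mixed terms in $H$ vanish, and

$$
H_*\le H_*\left[t^2+(1-t)^2\right].
$$

Hence $t=1$, and the subsequence converges in norm to a maximizer.

The flow is global on $\ell^2$ and conserves $N$ and $H$. Solutions that start ever closer to the maximizers therefore form a maximizing sequence at any choice of later times. The compactness just proved keeps them close to the set of maximizers. This is the stability argument of Cazenave and Lions [13].

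### The sharp threshold

Replacing $c_j$ by $|c_j|$ cannot lower $H$, so let $c_j\ge0$. Define

$$
S_m=\sum_jc_j^2c_{j+m}^2,\qquad \Sigma=\sum_{m\ge2}S_m,\qquad T=\sum_jc_{j-1}c_j^2c_{j+1}.
$$

Then $N^2=S_0+2S_1+2\Sigma$. By Cauchy-Schwarz, the sum over $j$ in Eq. (S7) is at most $S_{\max(|m|,|l|)}$. Using this whenever $\max(|m|,|l|)\ge2$ gives

$$
H\le S_0+4qS_1+4q^2T+4\vartheta q^4\Sigma . \tag{S8}
$$

We claim that

$$
2T\le S_1+4\Sigma . \tag{S9}
$$

Shift, reflect and rescale so that $c_0=1$ is the largest amplitude and $c_1=u\ge v=c_{-1}$. Then $S_1\ge u^2+v^2$ and $\Sigma\ge u^2v^2+\sum_{|j|\ge2}c_j^2$. The terms of $2T$ are bounded as follows:

- The term $j=0$ equals $u^2+v^2-(u-v)^2$.
- The terms $j=\pm1$ obey $2c_{\pm1}^2c_{\pm2}\le\frac12c_{\pm1}^4+2c_{\pm2}^2$.
- Each term with $|j|\ge2$ is at most $2c_j^2$.

Since $u^2\le(u-v)+uv$ and $v^2\le uv$, we have $\frac12(u^4+v^4)\le(u-v)^2+\frac32u^2v^2$. Adding these bounds proves Eq. (S9).

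Equations (S8) and (S9) combine to

$$
H\le S_0+(4q+2q^2)S_1+(8q^2+4\vartheta q^4)\Sigma .
$$

For $q\le\sqrt2-1$, we have $4q+2q^2\le2$, $\vartheta<1.9$ and $8q^2+4\vartheta q^4<1.6$. Hence $H\le N^2-0.4\,\Sigma$, which proves Eq. (7). Equality forces $\Sigma=0$ and therefore $T=0$. Equation (S8) then forces $S_1=0$, leaving a single orbital.

Conversely, the state $c_0=1$, $c_{\pm1}=t$ has

$$
H-N^2=4(q^2+2q-1)t^2+O(t^4).
$$

This is positive at small $t$ when $q>\sqrt2-1$. No maximizer is then a single orbital.

### Positivity of the crystal

Define $f(Y)=L^{-1/2}\sum_jc_je^{ijGY}$, on which $\sigma$ acts as complex conjugation. Fourier transforming the Gaussian weights in Eq. (S7) gives

$$
\int|\psi|^4=(2\pi)^{-3/2}\int_0^L\!dY\!\int_{\mathbb R^2}\!da\,db\;e^{-(a^2+b^2)/2}\,f_1^*f_2^*f_3f_4 . \tag{S10}
$$

The indices $1,\dots,4$ stand for the points $Y$, $Y+a+b$, $Y+a$ and $Y+b$. The interaction kernel is thus positive in both representations.

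Let $L>L_c$ and let $f$ be a maximizer. By Eq. (S10), $|f|$ is one as well. The stationary equation of a maximizer makes its Fourier coefficients summable, so both functions are continuous.

The stationary equation for $|f|$ also shows that the set $\{|f|>0\}$ is closed under $(Y_2,Y_3,Y_4)\mapsto Y_3+Y_4-Y_2$. Being open and nonempty, this set is the whole line. Equality of the two energies then forces the phase of $f$ to be affine. After a global phase change and a shift of $j$, we have $f>0$, and in particular $c_0>0$.

The same reasoning applied to $|c_j|$ shows that its support is a subgroup $d\mathbb Z$. The case $d=0$ was excluded above. If $d\ge2$, the compressed sequence $|c_{dj}|$ would have strictly larger $H$. So $d=1$, and equality forces $\arg c_j$ to be linear in $j$. A translation along $y$ removes this phase.

Up to symmetries, every maximizer therefore has $f>0$ and all $c_j>0$. The first harmonic of its line density is proportional to $\sum_jc_jc_{j+1}>0$, so its least period is $L$.

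### Instability across the Brillouin zone

Let $w>0$ denote the integrand of Eq. (S10), including its prefactor. Write a Bloch wave as $f\xi$, with $\xi(Y+L)=e^{ikL}\xi(Y)$. Linearizing, and eliminating $\tilde\mu$ with the stationary equation, gives

$$
\langle f\xi,K_\pm f\xi\rangle=\int w\;\xi_1^*\,(\xi_3+\xi_4\pm\xi_2-\xi_1).
$$

The weight $w$ is symmetric under $1\leftrightarrow2$, under $3\leftrightarrow4$, and under exchange of the two pairs. Hence

$$
\langle f\xi,K_-f\xi\rangle=-\frac14\int w\,|\xi_1+\xi_2-\xi_3-\xi_4|^2 .
$$

This vanishes only for affine $\xi$, and for $e^{ikL}\ne1$ the Bloch condition then gives $\xi=0$. The operators $K_\pm+\tilde\mu$ are compact, because $\psi$ decays in $x$. So $K_-(k)$ is negative definite and invertible for $0<|k|\le\pi/L$.

For $K_+$ we use the positivity of the $c_j$. Returning to the orbital basis,

$$
\int w\,e^{i(k_1a+k_2b)}=\frac1{\sqrt{2\pi}L}\sum_{j,m,l}e^{-[(mG-k_1)^2+(lG-k_2)^2]/2}\,c_jc_{j+m}c_{j+l}c_{j+m+l}.
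$$

Pairing $(m,l)$ with $(-m,-l)$ produces a factor $\cosh[G(mk_1+lk_2)]\ge1$. The right-hand side is therefore at least $e^{-(k_1^2+k_2^2)/2}\int w$. The trial function $\xi=e^{ikY}$ now gives

$$
\langle f\xi,K_+f\xi\rangle\ge\left(2e^{-k^2/2}+e^{-k^2}-1\right)\int w .
$$

The bracket is positive for $|k|<k_c$. This covers the whole zone, since $\pi/L<k_c/2$.

The mismatch in sign between $K_+$ and $K_-$ produces an instability, as in Ref. [14]. The squared frequencies are the eigenvalues of $K_-K_+$, which is similar to the self-adjoint operator

$$
-|K_-|^{1/2}K_+|K_-|^{1/2}.
$$

This operator is $\tilde\mu^2$ plus a compact term, and it has a negative expectation value. It therefore has a negative eigenvalue. Every maximizing crystal thus has a purely imaginary Bogoliubov frequency at each $0<|k|\le\pi/L$.
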